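\documentclass[10pt,letterpaper,onecolumn,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Existence of cavity solitons in bidirectional lasers far above and
close to threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a resonant class--A bidirectional laser, without diffusion or
injection, has stationary cavity solitons that are bright in the lossier
field and dark in the other one. With the exact gain saturation and a strong
pump, arbitrarily many bright--grey solitons of different widths coexist when
the two losses are equal or nearly equal. In the cubic model used near
threshold, bright--black solitons branch off at a loss ratio that we give in
closed form. For a pump $1.4$ times threshold the losses then differ by $21$
per cent.
\end{abstract}

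\maketitle

The two counterpropagating fields of a ring laser compete for one population
inversion. In a broad area cavity the winner need not be the same at every
transverse point, so a spot emitting in one direction can be embedded in a
background emitting in the other.

P\'{e}rez--Arjona, S\'{a}nchez--Morcillo and Rold\'{a}n found such cavity
solitons (CSs) by integrating two coupled Ginzburg--Landau equations with
losses that differ by up to a few per cent \cite{PSR}. Columbo, Gil and
Tredicce pointed out that the spots emit transverse waves, which prevent
their independent control \cite{CGT}. Later simulations showed that
diffusion weakens these waves and allows steady spots at equal losses, and
described each spot as two sources enclosing a sink \cite{Diff}. Whether
diffusion makes the spots independent was disputed in \cite{CG}, which also
reports infinitely many coexisting patterns. We use the name CS for a
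self--localized state, without implying independence. As far as we know, the
evidence for these states has been numerical and restricted to the
near--threshold approximation.

This letter gives existence proofs, with no term added to the laser
equations. They show that CSs need neither proximity to threshold nor a
small nonzero loss difference. The main idea is that at strong pump all the
gain goes to the locally stronger field, which reduces the problem to a
single equation. We do not prove stability.

We start from the class--A polarization in Eq.~(3) of \cite{PSR}, but average
it along the cavity without expanding it, using the standard integral
$\langle(\alpha+\beta\cos\phi)^{-1}\rangle=(\alpha^2-\beta^2)^{-1/2}$. Let
$A=1/\epsilon$ be the pump, $\sigma$ the ratio of the losses, and
$\sqrt A\,u$, $\sqrt A\,v$ the two fields. In one transverse dimension,
\begin{subequations}\label{full}
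\begin{align}
u_\tau&=iu_{xx}+[G(|u|^2,|v|^2)-1]u,\qquad
v_\tau=iv_{xx}+[G(|v|^2,|u|^2)-\sigma]v,\\
G(n_1,n_2)&=\frac1{2n_1}\Big(1+\frac{n_1-n_2-\epsilon}{R}\Big)
=\frac{2\epsilon}{R(R+n_2-n_1+\epsilon)},
\end{align}
\end{subequations}
where $R=[(n_1-n_2-\epsilon)^2+4\epsilon n_1]^{1/2}$. Near threshold one
recovers, after rescaling the fields, the model of \cite{PSR}:
\begin{equation}\label{cubic}
u_\tau=iu_{xx}+(A-1-|u|^2-2|v|^2)u,\qquad
v_\tau=iv_{xx}+(A-\sigma-|v|^2-2|u|^2)v .
\end{equation}

By a CS we mean a solution $u=e^{-i\omega_1\tau}U(x)$,
$v=e^{-i\omega_2\tau}V(x)$ on the whole line such that, as $x\to\pm\infty$,
$V\not\equiv0$ decays exponentially, $|U|$ tends to the unidirectional cw
amplitude, and $U'/U\to\pm ik$ with $k=\sqrt{\omega_1}>0$. The tilt $k$ is
unavoidable. In both models $(|U|^2)''=2|U'|^2-2\omega_1|U|^2$. If
$\omega_1\le0$, the bounded function $|U|^2$ is convex, so $U$ is constant.
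Its net gain then vanishes everywhere, and $|V|$ is constant too.

\medskip
\noindent\textbf{Theorem 1.} \emph{There are positive constants $\nu_*$, $C$
and $j_0$ with the following property. For each integer $j\ge j_0$ there is
$\epsilon_j>0$ such that, whenever $A>1/\epsilon_j$ and
$|\sigma-1|<\epsilon_j$, Eqs.~(\ref{full}) have a CS with $U$ and $V$ even and
nowhere zero, and
\[
|V|>|U|\ \text{ for }|x|<L,\qquad |V|<|U|\ \text{ for }|x|>L,\qquad
|L-j\pi/\nu_*|\le C .
\]
In particular, for every $N$, at least $N$ CSs of different widths coexist
for all sufficiently large $A$ and all $\sigma$ sufficiently close to $1$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let
$\mu_c=\frac1{12}(\sqrt{1153}-1)^{1/2}=0.478\ldots$ There is
$\mu_1\in(\mu_c,1)$ such that Eqs.~(\ref{cubic}) have a CS with $U$ odd and
$V$ even whenever $A>1$ and $\mu_c<(A-\sigma)/(A-1)<\mu_1$.}

\medskip
For $\sigma>1$ the CSs of Theorem 1 have the form seen in \cite{PSR}: a
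bright spot in the lossier field and a grey dip in the other. Those of
Theorem 2 have a black center and exist for $\sigma$ just below
$1+(1-\mu_c)(A-1)$.

We begin with Theorem 1. One has $0<G<1/n_1$. Away from $n_1=n_2$, the
function $G$ is smooth down to $\epsilon=0$, where it equals $1/n_1$ for
$n_1>n_2$ and $0$ for $n_1<n_2$. Thus at $\epsilon=0$, $\sigma=1$, a field $W$
of frequency $\omega=k^2$ obeys $W''=z^2W$ where it is the weaker one, with
\[
z^2=-\omega-i,\qquad z=a-ib,\qquad a,b>0,\qquad 2ab=1,\qquad b^2-a^2=\omega .
\]
Where it is the stronger one it obeys $W''+\omega W=i(|W|^{-2}-1)W$. As is
usual for sources and sinks \cite{vSH}, we write $n=r^2=|W|^2$ and
$w=W'/W=p+iq$. With $h=1/n$, $g=h-1$, $\delta=1-n$ and $J=nq$, we get
\begin{equation}\label{ode}
n'=2pn,\qquad p'=q^2-p^2-\omega,\qquad q'=g-2pq,
\end{equation}
and consequently
\begin{equation}\label{cons}
J'=\delta,\qquad r''=(q^2-\omega)r,\qquad
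\delta'''+4\omega\delta'+4q\delta=0 .
\end{equation}
We take $0<k\le1/\sqrt2$. The tilted wave is the equilibrium
$O=(n,p,q)=(1,0,k)$. Its eigenvalues are $-\lambda$ and $\lambda/2\pm i\nu$,
where $\lambda^3+4\omega\lambda=4k$ and $\nu^2=3\lambda^2/4+4\omega$. Since
$\lambda^4=4k\lambda(1-k\lambda)$, we have $0<\lambda\le1$.

We call \emph{source} the orbit that tends to $O$ as $x\to+\infty$ from the
side $n<1$. A wall forms if this orbit can be joined to $e^{zx}$, that is, if
it passes through $w=z$. We measure the mismatch by
\[
\eta=w^2-z^2=-p'+i(1+2pq).
\]

\medskip
\noindent\textbf{Lemma 1.} \emph{On the source, $p'$ has a largest zero
$x_0$. It is simple, and $q(x_0)<0$. For $x>x_0$ we have $p>0$, $p'<0$,
$q'>0$, and}
\begin{equation}\label{bounds}
n'<\delta,\qquad 1-q>(1-k)h,\qquad r'^2\le\omega\delta,\qquad J^2\le\omega n .
\end{equation}

\noindent\emph{Proof.} Near $O$, $p\sim\lambda\delta/2$ and
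$k-q\sim\lambda^2\delta/4k$, so that $p'<0<q'$. Let $(x_0,\infty)$ be the
maximal interval on which the orbit exists and has these signs. There $p>0$,
and $f=(k-q)\delta$ is positive and decreasing. By (\ref{cons}),
$Z=\delta'+\lambda\delta$ solves $Z''-\lambda Z'+(\lambda^2+4\omega)Z=4f$.
As $Z$ is bounded at $+\infty$,
\[
Z(x)=\frac4\nu\int_0^\infty e^{-\lambda t/2}f(x+t)\sin\nu t\,dt>0 .
\]
Hence $n'<\delta$, i.e., $2p<g$, and so $q'>(1-k)g$. Integrating $n'<J'$ up to
$+\infty$ gives $J<k-\delta$, which is the second bound. The third follows
from $(r'^2+\omega n)'=n'q^2\ge0$, and the fourth from the third and
$q^2<p^2+\omega$.

Since $J$ is bounded and $J'=\delta$ grows to the left, $x_0$ is finite. If
$r\to0$ there, then $|J|\le kr\le\omega(x-x_0)$, contrary to $J'\to1$. So the
orbit extends past $x_0$, with $q'(x_0)>0$ and therefore $p'(x_0)=0$. Then
$q^2>k^2$ and $q<k$ force $q<0$, and $p''=2qq'\ne0$. $\square$

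\medskip
Thus $p_0(k)=p(x_0)$ is analytic in $k$. At $x_0$ we have $\re\eta=0$, and
$\im\eta=1-2p_0(p_0^2+\omega)^{1/2}$ has the sign of $a-p_0$.

\medskip
\noindent\textbf{Lemma 2.} \emph{The function $p_0-a$ changes sign at an
isolated zero $k_*\in(0,1/\sqrt2)$.}

\noindent\emph{Proof.} By (\ref{bounds}),
$2k\ge\int_{x_0}^\infty\delta\,dx\ge k^{-1}\int_{r(x_0)}^1\sqrt{1-r^2}\,dr$.
As $k\to0$, therefore, $r(x_0)\to1$ and $p_0\le k/r(x_0)\to0$, while
$a\to1/\sqrt2$. It remains to show that $p_0>a$ at $k=1/\sqrt2$, where
$a^2=(\sqrt5-1)/4$ and $a<0.556$. Suppose instead that $p\le a$ on
$[x_0,\infty)$. Put $\kappa=1-k$, and let $x_1>x_0$ be the zero of $q$.

For $x\ge x_1$ we have $0\le q<1-\kappa h$, so
\[
np^2=\int_n^1(\omega-q^2)\,dn>H(h):=2\kappa\ln h-\kappa^2g-\frac{g}{2h}.
\]
At $h=8/3$ one finds $hH>0.317$, which exceeds both $a^2$ and $g^2/9$. Hence
$h(x_1)<8/3$. The function $H-g^2/9h$ vanishes at $h=1$. Its derivative
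$gh^{-2}[2k\kappa-\frac29-(\kappa^2+\frac19)g]$ is first positive and then
negative. The function is thus positive on $(1,8/3]$, and $p>g/3$ for
$x\ge x_1$.

Next, Eqs.~(\ref{ode}) give
\[
(q^3/3-\omega q+p^2q-gp)'=2p^2(h+q').
\]
Integrate over $x\ge x_1$, where $g'=-2ph$ and $q'\ge g(1-q)\ge\kappa gh$.
With $g_1=g(x_1)<5/3$ this yields
\[
p(x_1)\ge\frac{2k^3}{3g_1}+\frac{g_1}6+\frac{\kappa g_1^2}9>0.43 .
\]
The last step holds because the middle expression is convex, and at $g_1=1$
it exceeds $0.4348$ and has slope in $(-0.005,0)$.

Finally let $y=x_1-x\le\min(0.3,x_1-x_0)$ be nonnegative. Then
$h\le\frac83e^{2ay}<3.73$ and $|J|\le y\delta$, so $|q|\le yg\le2.73y$. Hence
$-p'>0.6849-7.46y^2>0$. So $x_0$ is not reached by $y=0.3$, and there
$p>0.43+0.205-0.068>a$. This is a contradiction. $\square$

\medskip
At $k=k_*$ the source has $w(x_0)=z$. Near this point $Y=(n,\eta)$ is a
coordinate system for (\ref{ode}).

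\medskip
\noindent\textbf{Lemma 3.} \emph{Along the sources, the map $(x,k)\mapsto Y$
has rank two at $(x_0,k_*)$.}

\noindent\emph{Proof.} Since $n'>0$, it suffices to exclude a variation
through sources, denoted by a dot, with $\dot k=1$ and $\dot n=\dot\eta=0$ at
$x_0$. Put $\alpha=n\dot p$, $\beta=n\dot q$ and $\gamma=-\dot n/n$. Then
\[
\alpha'=2q\beta-2kn,\qquad\beta'=\gamma-2q\alpha,\qquad\gamma'=-2h\alpha .
\]
The form $\mathcal Q=q(\alpha^2+\beta^2)-\alpha\gamma-2kn\beta$ tends to $-k$
at $+\infty$ and satisfies
\[
\mathcal Q'=q'(\alpha^2+\beta^2)+2h\alpha^2-2kn'\beta\ge-k^2n'^2/q' .
\]
By (\ref{bounds}), $nq'=\delta-n'q>n'(1-k)h$. Therefore
$\int_{x_0}^\infty n'^2/q'\,dx<1/[3(1-k)]$, and
$\mathcal Q(x_0)<-k+k^2/[3(1-k)]<0$ because $k<3/4$. But $\dot\eta=0$ means
$\dot w=-k/z$. Together with $\gamma=0$ this gives
$\mathcal Q(x_0)=bk^2n^2/|z|^2>0$, a contradiction. $\square$

\medskip
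The two walls of a CS also emit inwards, so a sink is needed at its center.
To find it we follow (\ref{ode}) in the reversed variable $y=-x$. Near $O$
choose coordinates $(\xi,\zeta)\in\mathbb R\times\mathbb C$, analytic in the
state and in $k$, that straighten both invariant manifolds. The source is
$\zeta=0$, $\xi>0$, and
\begin{equation}\label{local}
\xi_y=\lambda\xi+O\big(|\xi|(|\xi|+|\zeta|)\big),\qquad
\zeta_y=-(\lambda/2+i\nu)\zeta+O\big(|\zeta|(|\xi|+|\zeta|)\big).
\end{equation}
The \emph{central orbit} with parameter $c$ starts from $(n,w)=(c,0)$ at
$y=0$.

\medskip
\noindent\textbf{Lemma 4.} \emph{For each $k\in(0,1/\sqrt2]$ there is $c_*>1$
whose central orbit tends to $O$ as $y\to\infty$, and such that $\xi$, at any
fixed large $y$, changes sign as $c$ passes through $c_*$.}

\noindent\emph{Proof.} Let $c>1$. Since $J_y=-\delta$, initially $J>0$. We use
the classical quadratic identity for third order equations \cite{Gregus},
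which for (\ref{cons}) takes the form
\[
\Psi=r_y^2-\delta(\omega-J^2/n),\qquad\Psi_y=-2J\delta^2/n,\qquad
\Psi(0)=\omega(c-1).
\]
While $J>0$, the orbit could cease to exist only through $r\to0$ at some
$\bar y$. But $\Psi\le\Psi(0)$ would then bound $r_y$ and $J/r$, giving
$r=O(\bar y-y)$, $J\sim\bar y-y$ and $\Psi\to-\infty$. This is impossible,
since $\Psi\ge-\omega$ for $n\le1$.

(i) \emph{Humps.} Call a maximal interval with $\delta\ne0$ a hump. On it
$\phi=|\delta|^{1/2}$ obeys $\phi_{yy}+\omega\phi=-\Psi/\phi^3$. Suppose that
$J\ge0$ and $0\le\Psi\le\bar\Psi$ there. Then $\phi$ is concave and the hump
has length at most $\pi/k$. Let $|\delta|$ take its maximum $M$ at $y_*$.
Integrating once from $y_*$ gives
$\delta_y^2\le4(M-|\delta|)(\omega M+\bar\Psi/M)$, whence
\[
|\delta(y_*+\ell s)|\ge M(1-s^2)\quad(|s|\le1),\qquad
\ell^{-2}=\omega+\bar\Psi/M^2 .
\]
On the first hump $y_*=0$, $s\ge0$, $M=c-1$, $\bar\Psi=\omega M$ and
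$J\ge M\ell(s-s^3/3)$. At its end, therefore,
\begin{equation}\label{first}
0\le\Psi\le\omega M-\frac{11M^4}{36\,\omega(1+M)^2}<1.2\,\omega^{5/3}.
\end{equation}
For the last step put $M=\omega^{2/3}X$ and use $\omega^{2/3}<0.63$. The
concave function $X-\frac{11}{36}X^4/(1+0.63X)^2$ is below $1.11$ with slope
in $(0,0.08)$ at $X=1.6$, and is decreasing at $X=1.7$.

On any later hump $J(y_*+\ell s)+J(y_*-\ell s)\ge4M\ell/3$. So $\Psi$ drops by
at least
\begin{equation}\label{drop}
\frac{64}{45}\,\frac{M^3\ell^2}{1+M}\quad\text{if }\delta<0,\qquad
\frac{64}{45}\,\frac{M^3\ell^2}{1-6M/7}\quad\text{if }\delta>0 .
\end{equation}
The second bound uses $n\le1-M(1-s^2)$ and Jensen's inequality with weight
$(1-s^2)^2$.

(ii) \emph{The first positive zero of $J$ is simple.} Otherwise $J=\delta=0$
there. Then $\Psi\ge0$ up to that point, which ends a hump with $\delta>0$.
By (\ref{first}) we may take $\bar\Psi=1.2\,\omega^{5/3}$ on this hump. From
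$\Psi\ge0$ we get $J(y_*)^2\ge\omega(1-M)$ and, for $y>y_*$,
$\sqrt\delta\,d\delta/dJ\ge2[\omega(1-M)-J^2]_+^{1/2}$. Integration gives
$M^{3/2}\ge\frac{3\pi}4\omega(1-M)$. So $X=M/\omega^{2/3}$ satisfies
\[
X^3\ge\max\{4M^3,\ 5.55(1-M)^2\}.
\]
Treating $M\ge0.6$ and $M\le0.6$ separately, we find $X^2>0.907$ and
$X^3/(1-6M/7)>1.77$. The drop (\ref{drop}) cannot exceed $\bar\Psi$, and this
gives the contradiction
\[
2.5<\frac{64}{45}\,\frac{X^3}{1-6M/7}\le1.2\Big(\omega^{2/3}
+\frac{1.2}{X^2}\Big)<2.4 .
\]

(iii) \emph{Shooting.} Let $\mathcal A$ be the set of $c>1$ for which $J$ has
a positive zero. It is open by (ii). It contains all $c$ near $1$, because for
$c=1$ we have $r_{yy}(0)<0$ and $J$ turns negative at once. Let $\mathcal B$
be the open set of $c$ for which a point with $\Psi<0$, $\delta<0$ is reached
while $J$ is still positive. It contains all large $c$, by (\ref{first}).
Since $\delta$ cannot vanish where $\Psi<0$, on such an orbit $J$ increases
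from then on. Hence $\mathcal A\cap\mathcal B=\emptyset$.

Let $c$ lie in the remaining compact set $\mathcal C$, so that $J>0$ for all
$y>0$. If $\Psi$ became negative, $\delta\ge|\Psi|/\omega$ would drive $J$ to
zero. So $\Psi$, being strictly decreasing, stays positive. There are then
infinitely many humps, of alternating sign, and by (\ref{drop}) their heights
tend to zero. At their tops $J^2-\omega n$ has the sign of $\delta$, while $J$
varies by $o(1)$ across a hump. Thus $n\to1$, $J\to k$, $r_{yy}\to0$ and
$r_y\to0$: the orbit tends to $O$.

For nearby $c$, evaluate $\xi$ at a fixed large $y$. If $\xi>0$, the orbit
leaves $O$ along the source, and $c\in\mathcal A$ by Lemma 1. If $\xi<0$, it
leaves along the opposite branch, where $\delta<0$ and $\Psi<0$, so
$c\in\mathcal B$. Thus $\mathcal C$ is locally the zero set of an analytic
function. Its accumulation points form an open and closed subset of
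$(1,\infty)$, so there are none, and $\mathcal C$ is finite. One of its points
separates an interval of $\mathcal A$ from an interval of $\mathcal B$.
$\square$

\medskip
We now join the sink to the walls. As in other problems where oscillating
tails lock fronts \cite{CER,KW}, each half turn around $O$ produces a solution.

\medskip
\noindent\emph{Proof of Theorem 1.} We use Shilnikov's boundary value problem
\cite{SSTC}. For small $\rho$, any $T>0$ and $|\zeta_0|\le\rho$, exactly one
solution of (\ref{local}) in $|\xi|,|\zeta|\le2\rho$ has $\zeta(0)=\zeta_0$
and $\xi(T)=\rho$, and it depends continuously on $(T,\zeta_0,k)$. By
(\ref{local}), $|\xi|\le\rho e^{-\lambda(T-y)/2}$ and
$|\zeta|\le\rho e^{-\lambda y/4}$. Hence
\begin{equation}\label{spiral}
\zeta(T)=\zeta_0\exp[-(\lambda/2+i\nu)T+O(\rho)],
\end{equation}
uniformly in $T$ and in $k$ near $k_*$. Fix $\rho$ so that the $O(\rho)$ term
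is below $\pi/8$ in modulus. Take $c_*$ from Lemma 4 for $k=k_*$, and fix a
large $y_1$ at which its orbit has $0<|\zeta|<\rho$. For $(c,k)$ near
$(c_*,k_*)$, let $(\xi_c,\zeta_c)$ be the position of the central orbit at
$y_1$.

Let $y_2(k)$ be the distance along the source from $\xi=\rho$ to $x_0$. Let
$Y(t,k,\zeta)$ be the value of $(n,\eta)$ reached from $(\rho,\zeta)$ after
the $y$--distance $y_2(k)+t$. By Lemma 3 there is a chart
$\chi=(\chi_1,\chi_2,\chi_3)$ with $\chi(Y(t,k,0))=(t,k,0)$. For fixed $k$ the
map $(t,\zeta)\mapsto Y$ is a local diffeomorphism, so
\begin{equation}\label{chi}
\chi_3(Y(t,k,\zeta))=\re[B(t,k)\zeta]+O(|\zeta|^2),\qquad B\ne0 .
\end{equation}

(i) \emph{Trial profiles at $\epsilon=0$, $\sigma=1$.} On $x\ge0$ describe the
fields by $(n_1,w_1)=(|U|^2,U'/U)$ and $(n_2,w_2)=(|V|^2,-V'/V)$. The minus
sign makes $V$ follow (\ref{ode}) in the direction of $y$. Take six parameters
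$(c,T,t_1,t_2,k_1,k_2)$, and put $\omega_i=k_i^2$, $z_i=z(k_i)$,
$\eta_i=w_i^2-z_i^2$ and $L=y_1+T+y_2(k_2)+t_2$.

On the inner interval $[0,L]$, let $V$ follow the central orbit for $(c,k_2)$
up to $y_1$. It then follows the Shilnikov solution with $\zeta_0=\zeta_c$, and
its continuation up to $L$. Only $\xi$ can jump at $y_1$. Let
$U=U(0)\cosh z_1x$, with $U(0)>0$ fixed by $|U(L)|=|V(L)|$. On the outer
interval $[L,\infty)$, let $U$ follow the source from $Y(t_1,k_1,0)$, and let
$V\propto e^{-z_2x}$, again with equal moduli at $L$.

For large $T$ and $(c,t_i,k_i)$ near $(c_*,0,k_*)$, the intended field is the
stronger one on each side of $L$. Outside, $|U|$ increases and $|V|$
decreases. Inside, $|V|$ is bounded below and $|U|=O(e^{-a(L-x)})$, uniformly
in $T$. This settles all but a final stretch of fixed length. On that stretch
$V$ is close to the source, so $|V|$ decreases while $|U|$ increases. From both
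sides, $n_1-n_2$ reaches zero at $L$ with positive slope.

From the inner and outer end states form
\[
Y_U=(n^{\rm out},\ \eta_1^{\rm out}-\eta_1^{\rm in}),\qquad
Y_V=(n^{\rm in},\ \eta_V),\qquad \eta_V=\eta_2^{\rm in}-\eta_2^{\rm out}.
\]
All four $w$ are close to $z(k_*)$. The pieces therefore match exactly when
the following six real functions vanish:
\begin{equation}\label{six}
\text{the jump of }\xi,\qquad\re\eta_V,\qquad\im\eta_V,\qquad
\chi(Y_U)-\chi(Y_V).
\end{equation}
By construction $Y_V=Y(t_2,k_2,\zeta(T))$ and
$Y_U=Y(t_1,k_1,0)+O(e^{-2aL})$. The last error is $o(|\zeta(T)|)$, because
$2a>1\ge\lambda$.

(ii) \emph{Signs on a box.} Pair the functions (\ref{six}), in order, with the
variables
\[
c,\qquad t_2,\qquad k_2,\qquad t_1-t_2,\qquad k_1-k_2,\qquad
\theta=\nu(k_2)T-\theta_*,
\]
where $\theta_*$ is $\arg(B\zeta_c)$ at $(c_*,0,k_*)$. First choose a short
interval around $c_*$ at whose ends $\xi_c$ has opposite signs (Lemma 4). Next
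choose an interval of $k_2$ around $k_*$ on which these signs persist and
$p_0-a$ has no other zero. At its ends $\im\eta$ has opposite signs on
$Y(0,k_2,0)$ (Lemma 2). Then choose an interval of $t_2$ around $0$ on which
these signs persist. At its ends $\re\eta$ has opposite signs (Lemma 1). Let
the two differences range over short intervals around $0$. Take all these
intervals so short that $\arg(B\zeta_c)$ stays within $\pi/8$ of $\theta_*$.
Finally let $j\pi\le\theta\le(j+1)\pi$.

As $j\to\infty$, the Shilnikov solution has $\xi(0)\to0$ and $\zeta(T)\to0$
uniformly. For large $j$, each of the first five functions therefore has
strictly opposite signs on the two faces of its variable. By (\ref{spiral})
and (\ref{chi}) so does the sixth. The Poincar\'{e}--Miranda theorem
\cite{Miranda} says that any continuous map of a box with this property has a
zero. At any zero $t_2=O(|\zeta(T)|)$ and $(p_0-a)(k_2)=O(|\zeta(T)|)$. Since
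$k_*$ is a zero of finite order, $k_2-k_*$ is exponentially small in $j$.
Hence $L=j\pi/\nu_*+O(1)$, with $\nu_*=\nu(k_*)$.

(iii) \emph{Finite pump and unequal losses.} Fix $j$ and its box, and let
$(\epsilon,\sigma)$ be close to $(0,1)$ with $\epsilon>0$. We rebuild both
pieces with the stationary equations of (\ref{full}).

For the inner piece, start from the same data at $x=0$ and integrate to $y_1$.
Read off the coordinates $(\xi,\zeta)$ of $V$, and replace $\xi$ by the initial
value of the Shilnikov solution for $(T,\zeta,k_2)$. Then integrate until
$n_1=n_2$.

For the outer piece, note that the system for $(n_1,w_1,n_2,w_2)$ is smooth
near $(1,ik_1,0,z_2)$, also at $\epsilon=0$. In the limit this point is a
hyperbolic equilibrium, with eigenvalues $-\lambda$, $\lambda/2\pm i\nu$,
$-2\re z_2$, $2z_2$ and $2\bar z_2$. It persists with $n_1=1-\epsilon$,
$w_1=ik_1$ and $n_2=0$. Its local stable manifold is a graph over $n_2$ and the
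coordinate $\xi$ of $U$, continuous in all parameters. Take the point of this
graph that has the same $(\xi,n_2)$ as the trial profile at a fixed large
distance beyond $L$. Integrate backwards from it until $n_1=n_2$.

As $(\epsilon,\sigma)\to(0,1)$, both pieces converge uniformly to the trial
profiles up to any small distance $d$ from $L$, since $G$ converges smoothly
off the diagonal. After that the vector field remains bounded, because
$0<G<1/n_1$. So $|n_1-n_2|$ keeps decreasing at a definite rate and vanishes
transversally within a distance $O(d)$, over which the state changes by $O(d)$.
The end states are thus continuous on the box and converge uniformly. The same
holds for the functions (\ref{six}), and their strict signs persist.

The Poincar\'{e}--Miranda theorem again gives a zero, which lies close to the
zero set found in (ii). There the pieces, placed end to end, form one solution
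on $x\ge0$ with $U'(0)=V'(0)=0$. Its even extension is the required CS. To
obtain $N$ distinct CSs, take $N$ values of $j$ with disjoint ranges of $L$.
$\square$

\medskip
We turn to the cubic model. Here the weak field starts to lase in the core of
a Nozaki--Bekki hole \cite{NB} of the strong field. Hole--maximum pairs have
been seen numerically in other coupled Ginzburg--Landau equations \cite{MH},
and the persistence of holes near the real and Schr\"{o}dinger limits was
studied in \cite{KR}. Equations~(\ref{cubic}) are close to neither limit, so we
prove the nondegeneracy that we need.

\medskip
\noindent\emph{Proof of Theorem 2.} Put $\mu=(A-\sigma)/(A-1)$ and now
$\gamma=3\sqrt2$. Rescale the fields, $x$ and $\tau$, and write the weak field
as $\sqrt s\,V$ with $V(0)=1$. Then
\begin{equation}\label{scaled}
U''+k^2U=i\gamma(1-|U|^2-2s|V|^2)U,\qquad
V''+\omega_2V=i\gamma(\mu-s|V|^2-2|U|^2)V .
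\end{equation}
At $s=0$ the first equation has the hole $U=\tanh x\,(\cosh x)^{i\sqrt2}$, with
$k=\sqrt2$. The second is solved by $V_0=(\cosh x)^{-m}$ if
\[
m(m+1)=-2i\gamma,\qquad m^2=-\omega_2+i\gamma(\mu-2).
\]
The decaying root is $m\approx1.5903-2.0297i$, and it gives
$\mu=-\im m/\gamma=\mu_c$.

Shoot from $U(0)=V'(0)=0$, with the four real unknowns $U'(0)$, $k$,
$\omega_2$, $\mu$. In the variables $(|U|^2,U'/U,s|V|^2,-V'/V)$ the far field
is a hyperbolic equilibrium, with eigenvalues $-2$, $1\pm i\sqrt{11}$,
$-2\re m$, $2m$ and $2\bar m$. Reaching its stable manifold imposes four smooth
conditions. At $s=0$ their Jacobian is block triangular. The block for $V$ is
multiplication of the variation of $\omega_2-i\gamma\mu$ by a nonzero multiple
of $\int V_0^2dx=I(m)$. Here, with $S=\cosh^{-2}x$ and $\re t>0$,
\begin{equation}\label{gamma}
I(t)=\int_{-\infty}^\infty S^tdx=\frac{\sqrt\pi\,\Gamma(t)}{\Gamma(t+\frac12)}
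=\sqrt{\frac\pi t}\,e^{\vartheta},\qquad
\vartheta=\int_0^\infty e^{-ty}\,\frac{\tanh(y/4)}{2y}\,dy,\qquad
|\vartheta|\le\frac1{8\re t}.
\end{equation}
So this block is invertible.

For the block of $U$, regard $\mathcal R=r'^2$ and $J=\im\bar UU'$ as functions
of $r=|U|$. They satisfy
\[
\mathcal R_r=2J^2/r^3-2k^2r,\qquad
J_r=\gamma r^2(1-r^2-2s|V|^2)/\sqrt{\mathcal R}.
\]
On the hole $r=\tanh x$, $\mathcal R=S^2$ and $J=\sqrt2\,r^3$. Linearize at
fixed $r$, and put $\dot{\mathcal R}=S^2\Theta(x)$ and $d=\re m-1$. We get
\begin{equation}\label{Theta}
\Theta''-6r\Theta'+(24r^2-4)\Theta=-4\sqrt2\,\dot k-48\,\dot s\,r^2S^{d}.
\end{equation}
Since $U$ is odd, $\Theta$ is smooth and even. For a variation tangent to the
stable manifolds, $\dot r$ and $\dot r'$ at fixed $x$ are $O(e^{-x})$, so that
$\Theta=O(e^x)$. Nonzero solutions of the homogeneous equation grow at the rate
$e^{3x}$, so (\ref{Theta}) has at most one solution with this bound.

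The left side of (\ref{Theta}) maps $S^t$ to $P(t)S^t-Q(t)S^{t+1}$, where
$P=4t^2+12t+20$ and $Q=4t^2+14t+24$. The ratio
$\varrho(t)=Q(t)/P(t+1)=1-3/(2t)+O(t^{-2})$ is positive and increasing for
$t\ge0$. Hence, for $x>0$,
\[
\Theta=\sum_{j\ge0}c_jS^j-\dot s\sum_{j\ge0}f_jS^{d+j}.
\]
Here $c_0=-\sqrt2\,\dot k/5$ and $c_{j+1}=\varrho(j)c_j$, while
\[
f_0=\frac{48}{P(d)}<1.7,\qquad f_1=\frac{(2d+4)f_0}{P(d+1)}<0.18,\qquad
f_{j+1}=\varrho(d+j)f_j\quad(j\ge1).
\]
Thus $j^{3/2}c_j\to c_\infty$ and $j^{3/2}f_j\to f_\infty>0$, and $c_\infty=0$
only if $\dot k=0$. Termwise differentiation gives
$\Theta'(0^+)=-2\sqrt\pi(c_\infty-\dot sf_\infty)$, so evenness requires
$c_\infty=\dot sf_\infty$.

For $\dot s=0$ this forces $\dot k=0$ and $\Theta=0$. The variation of
$U'(0)=\mathcal R(0)^{1/2}$ then vanishes too, so the block of $U$ is
invertible. The implicit function theorem now gives a smooth branch of
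solutions for small $s$. Those with $s>0$ are CSs.

It remains to show that $\dot\mu=d\mu/ds>0$ at $s=0$. Take $\dot s=1$. For
$j\ge1$, the ratio $f_j/c_j$ increases to $1$ and $f_j/c_{j+1}$ decreases to
$1$, because $0<d<1$. So $c_{j+1}<f_j<c_j$. The terms of $\Theta$ with $j\ge1$
thus form an alternating series with sum in $[0,c_1]$. Since
$c_0+c_1=25c_2/7<0.65$, we conclude that $|\Theta|<1.7$.

At fixed $x$, the variation of $|U|^2$ is $rS\int_0^x\Theta$. Differentiate the
second of Eqs.~(\ref{scaled}) in $s$, multiply by $V_0$, and integrate by
parts. This gives
\[
\dot\mu=\re\frac{I(m+\re m)}{I(m)}
+\re\frac{\int_{-\infty}^{\infty} S^{m+1}\Theta\,dx}{(m+1)I(m)} .
\]
By (\ref{gamma}), the first term is at least
$0.826\,e^{-0.118}\cos(0.170+0.118)>0.70$. The second is at most
$1.7\,e^{0.127}/3.29<0.59$ in modulus. Hence $\dot\mu>0$, and the branch covers
an interval $(\mu_c,\mu_1)$. $\square$

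\medskip
In conclusion, stationary complementary CSs exist in the resonant class--A
bidirectional laser. Far above threshold they form a ladder of widths, which
is present at equal losses and survives a small imbalance of either sign. In
the cubic model they exist at loss ratios just below $1+0.5216\ldots(A-1)$,
which is about $1.21$ at the pump $A=1.4$ used in \cite{PSR}. As $\mu_c<1/2$,
this lies even outside the range $A\ge2\sigma-1$ in which the two emission
directions are bistable. The proofs give no values for $\epsilon_j$ or $\mu_1$,
and they do not cover the particular grey solutions of Eqs.~(\ref{cubic})
computed in \cite{PSR}. Which of the CSs constructed here are stable remains
open.

\end{document}
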